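\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\sm}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bk}{\bm{\kappa}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{t}}
\newcommand{\br}{\bm{r}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bS}{\bm{S}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Lepton radiation and the odderon in inclusive photon production\\
in electron-nucleus scattering at small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete order $\alpha^3$ cross-sections for photon+dijet and inclusive photon production in deeply inelastic scattering (DIS) in the Color Glass Condensate (CGC) effective theory, at leading order in $\alpha_S$ and to all orders in the saturation scale. Existing CGC results contain only radiation from the quarks. We add radiation from the lepton and the interference of the two, keeping quark and lepton masses. For an unpolarized beam, and any measurement that does not distinguish quark from antiquark, we show that reversing the lepton charge is equivalent to reversing the transverse spin of the target. The interference therefore vanishes at all twists for an unpolarized target, and it is the entire single spin asymmetry for a transversely polarized one. In the inclusive cross-section the quadrupole drops out of the interference, which is linear in the spin dependent odderon. We evaluate it in closed form at small and at large photon transverse momentum. The asymmetry isolates the odderon from the momenta of the lepton and the photon alone.
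\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A photon detected in deeply inelastic scattering (DIS) can be radiated by a quark or by the lepton. The two amplitudes are of the same order in the electromagnetic coupling $\alpha$, and both are needed to describe the isolated photon data from HERA~\cite{HERA,GGP}. For a quark of fractional charge $q_f$, the cross-section consists of a lepton radiation term proportional to $q_f^2$, a quark radiation term proportional to $q_f^4$, and an interference proportional to $q_f^3$. Brodsky, Gunion and Jaffe observed that the last term changes sign with the lepton charge and selects exchanges that are odd under charge conjugation $C$. In the parton model it measures valence quarks~\cite{BGJ}.

At small Bjorken $x$, the target is described by the Color Glass Condensate (CGC) effective theory~\cite{CGC}. The exchanged photon produces a quark-antiquark pair, which scatters on a shock wave of gluons through lightlike Wilson lines $U$. Averaging over these resums all powers of the saturation scale $Q_s$. Roy and Venugopalan computed photon+dijet and inclusive photon production in this framework at leading order (LO) in $\alpha_S$, in terms of dipole and quadrupole correlators~\cite{RV1}. They subsequently obtained the next-to-leading order (NLO) impact factor~\cite{RV2}. Photon+jet correlations were studied in \cite{Kolbe}, and their factorization in terms of sea quark distributions in \cite{Caucal}. In all of these works the lepton only supplies the virtual photon, so they determine only the $q_f^4$ term.

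The $q_f^2$ term on its own is the familiar radiative tail of DIS. The $q_f^3$ term is more interesting. Furry's theorem removes it when two gluons are exchanged with the target. It does not do so for three or more gluons, and in the saturation regime these are not suppressed by the coupling. To our knowledge, this term has not been computed in the CGC.

It is also relevant for polarized targets. The transverse single spin asymmetry in $ep\to e\gamma X$ was computed from twist-three quark-gluon-quark correlators in \cite{APS,Harris}. There both the $q_f^3$ and the $q_f^4$ terms contribute, and three-gluon correlations were left open. At small $x$, the $C$-odd gluon exchange is the odderon, the imaginary part of the dipole~\cite{HIIM}. Its spin dependent part is proportional to the dipole gluon Sivers function~\cite{Zhou,Boer} and generates opposite Sivers functions for quarks and antiquarks~\cite{DZZ,KSa}. Because of this sign, recently proposed probes in DIS use the charge or the species of final state hadrons~\cite{MTT,Cao,HT}.

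In this paper we compute all three terms. The calculation is at LO in $\alpha_S$ and in the eikonal approximation. It is exact in $Q_s$ and in the fermion masses, and it needs no model of the target and no large $N_c$ limit. The $q_f^4$ term is the process of \cite{RV1}, in a more compact form. We do not address its NLO corrections.

The paper is organized as follows. In section~\ref{sec:amp} we derive the complete amplitude, Eq.~\eqref{eq:amp}. In section~\ref{sec:xsec} we obtain the photon+dijet cross-section, Eq.~\eqref{eq:dijet}, and prove the relation between lepton charge and target spin, Eq.~\eqref{eq:rule}. We then integrate over the pair to find the inclusive cross-section, Eqs.~\eqref{eq:incl}--\eqref{eq:X4}. Section~\ref{sec:prop} treats the soft photon limit and evaluates the interference at small and at large transverse momentum, Eqs.~\eqref{eq:tmd} and \eqref{eq:hard}. We end with a summary. Appendix~\ref{app:A} derives the Feynman rules that we use, and Appendix~\ref{app:B} the lepton helicity amplitudes.

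\section{Components of the amplitude computation}\label{sec:amp}

We consider the process
\begin{equation}
e(\ell)+A\to e(\ell')+q(p_1)+\bar q(p_2)+\gamma(k)+X\,,
\end{equation}
for a lepton of charge $\eta e$, with $\eta=-1$ for electrons and $\eta=+1$ for positrons. The target moves in the positive $z$ direction and its field is a shock wave at $x^-=0$. Transverse vectors are in boldface, $a\cdot b=a^+b^-+a^-b^+-\bm a\cdot\bm b$, and $\int_{\bp}=\int\dd^2\bp/(2\pi)^2$. We work in the gauge $A^-=0$.

The exchanged photon has momentum $q=\ell-\ell'$ if a quark radiates and $q'=q-k$ if the lepton does. Using boosts that leave the shock wave in place, we set $q^-=1$ and $\bm q=0$. With $y$ the inelasticity, we write
\begin{gather}
\ell^-=L=1/y\,,\quad \ell'^-=L'=L-1\,,\quad k^-=\xi\,,\quad p_{1,2}^-=z_{1,2}\,,\quad \zeta=1-\xi\,,\quad z=z_1+\xi\,,\nonumber\\
\bm w=\bm k/\xi\,,\qquad Q^2=-q^2\,,\qquad Q'^2=-q'^2=\zeta Q^2+\xi\bm w^2\equiv\rho\,\zeta Q^2\,.
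\end{gather}
The azimuth $\phi$ of $\bm\ell=\bm\ell'$ equals that of the scattered lepton in the laboratory.

The target transfers no minus momentum, so $z_1+z_2=\zeta$. We fix $0<\xi<1$, which excludes graphs with a closed quark loop and no produced pair. As in \cite{RV1}, scattering on valence quarks of the target is suppressed at small $x$ and is omitted. The electromagnetic field of the target enters only at higher order in $\alpha$.

\subsection{Vertices and the lepton currents}

It is convenient to use the two-component spinors of Bjorken, Kogut and Soper~\cite{BKS}. For a fermion of mass $m$, define
\begin{equation}
D(\bp)=\sigma^1p^1+\sigma^2p^2+\sigma^3m\,,\qquad E(p)=(\bp^2+m^2)/p^-\,.
\end{equation}
A photon field $b^\mu$ with $b^-=0$ takes the fermion from $p$ to $p'$ with the vertex
\begin{equation}\label{eq:V}
V_b(p';p)=2b^+-\frac{\bs\cdot\bm b\,D(\bp)}{p^-}-\frac{D(\bp')\,\bs\cdot\bm b}{p'^-}\,.
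\end{equation}
This depends only on the minus and transverse momenta. An outgoing antiquark is an incoming fermion of opposite momentum. As shown in Appendix~\ref{app:A}, two photons also couple through a contact term $\bs\cdot\bm b_2\,\bs\cdot\bm b_1/p^-$, where $p$ is the intermediate momentum.

Let $\epsilon^\mu$ be the conjugate polarization vector of the detected photon, with $\epsilon^-=0$ and $\epsilon^+=\bm\epsilon\cdot\bm w$. The lepton currents without and with radiation, $j^\mu$ and $C^\mu$, are $2\times2$ matrices in the lepton spin. With $m$ replaced by the lepton mass, they are determined by
\begin{align}
j\cdot b&=\sqrt{LL'}\;V_b(\ell';\ell)\,,\label{eq:j}\\
C\cdot b&=\sqrt{LL'}\,\bigg[\frac{L'+\xi}{2\ell'\cdot k}\,V_\epsilon(\ell';\ell'+k)V_b(\ell'+k;\ell)
-\frac{L-\xi}{2\ell\cdot k}\,V_b(\ell';\ell-k)V_\epsilon(\ell-k;\ell)\nonumber\\
&\hspace{5em}+\frac{\bs\cdot\bm\epsilon\;\bs\cdot\bm b}{L'+\xi}+\frac{\bs\cdot\bm b\;\bs\cdot\bm\epsilon}{L-\xi}\bigg]\,.\label{eq:C}
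\end{align}
Both currents are conserved, $q\cdot j=q'\cdot C=0$. Attaching the photon propagator then gives the fields $-e\eta\,a^\mu$ and $-e^2a'^\mu$, where
\begin{equation}\label{eq:a}
a^\mu=\frac{q^\mu j^--j^\mu}{Q^2}\,,\qquad a'^\mu=\frac{q'^\mu C^-/\zeta-C^\mu}{Q'^2}\,.
\end{equation}
These satisfy $a^-=a'^-=0$ and involve only the components fixed by Eqs.~\eqref{eq:j} and \eqref{eq:C}.

\subsection{Classifying contributions to the amplitude}

A quark that crosses the shock wave at $\bm x$ keeps its minus momentum and spin and acquires the factor $U(\bm x)$. An antiquark at $\bm y$ acquires $U^\dagger(\bm y)$~\cite{BKS,RV1}. Graphs in which the pair is created after the shock wave do not depend on $U$. The full amplitude vanishes for $U=1$, because the spacelike momentum $q'$ cannot turn into a free pair. We may therefore keep only pairs created before the shock wave and subtract their value at $U=1$. Every contribution is then proportional to
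\begin{equation}
W(\bk_1,\bk_2)=\int\dd^2\bm x\,\dd^2\bm y\;e^{-i\bk_1\cdot\bm x-i\bk_2\cdot\bm y}\big[U(\bm x)U^\dagger(\bm y)-1\big]\,,\qquad \bk_1+\bk_2=\bm P\equiv\bp_1+\bp_2+\bm k\,,
\end{equation}
where $\bk_1$ and $\bk_2$ are the momenta transferred to the quark and the antiquark.

Consider first radiation from the lepton or from the quark. The antiquark reaches the shock wave with transverse momentum $-\bt$, where $\bt=\bp_1+\bm k-\bk_1$. In perturbation theory ordered in $x^-$, the energy $2p^+$ of the state $q\bar q$ exceeds the initial value $2q^+=-Q^2$ by $\Delta$. That of the state $q\bar q\gamma$ exceeds it by $\Delta'=\Delta+\Delta_\gamma$. Explicitly,
\begin{equation}\label{eq:Delta}
\Delta=Q^2+\frac{\bt^2+m^2}{zz_2}\,,\qquad
\Delta'=\frac{Q'^2}{\zeta}+\zeta\,\frac{(\bt-z_2\bm k/\zeta)^2+m^2}{z_1z_2}\,,\qquad
\Delta_\gamma=\xi\,\frac{(\bt-z\bm w)^2+m^2}{zz_1}\,.
\end{equation}
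Writing the arguments of $V$ as $(p^-,\bp)$, we define
\begin{equation}\label{eq:blocks}
\psi(\bt)=-\frac{V_a(z,\bt;-z_2,\bt)}{\Delta}\,,\qquad
\psi'(\bt)=-\frac{V_{a'}(z_1,\bt-\bm k;-z_2,\bt)}{\Delta'}\,,\qquad
g(\bt)=\frac{V_\epsilon(z_1,\bt-\bm k;z,\bt)}{\Delta_\gamma}\,.
\end{equation}
There are three classes of graphs.
\begin{enumerate}
\item The lepton radiates and the field $a'$ creates the pair. This gives $\psi'(\bt)$.
\item The field $a$ creates the pair and the quark radiates before the shock wave. Including the contact term, this gives
\begin{equation}
B_q(\bt)=-\frac{1}{\Delta'}\Big[\Delta_\gamma\,g(\bt)\psi(\bt)+\frac{\bs\cdot\bm\epsilon\;\bs\cdot\bm a}{z}\Big]\,.
\end{equation}
\item The quark radiates after the shock wave. Its momentum is then $\bp_1+\bm k$, and the denominator is the final energy minus the intermediate one. This gives $g(\bp_1+\bm k)\,\psi(\bt)$.
\end{enumerate}

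Radiation from the antiquark follows by charge conjugation. For any of these matrices, let
\begin{equation}\label{eq:Cconj}
X^C=\sigma^1\,X^{T}\,\sigma^1\Big|_{(z_1,\bp_1,\bk_1)\leftrightarrow(z_2,\bp_2,\bk_2)}\,,
\end{equation}
where the transposition acts on the quark spin only. The map $X\to\sigma^1X^T\sigma^1$ reverses products, preserves $\sigma^{1,2}$ and flips the sign of $\sigma^3$. It thus takes $V_b(p';p)$ to $V_b(-p;-p')$, so that $\psi'^C=\psi'$. Reversing the intermediate fermion momentum changes the sign of both terms in Eq.~\eqref{eq:chain}. The antiquark graphs are therefore minus the conjugates of the quark graphs.

\subsection{Final expression for the amplitude}

The first vertex gives $\sqrt{z_1z_2}$ from the spinors and a factor 2 from the $x^-$ integration. The $S$-matrix element is $2\pi\delta(\zeta-z_1-z_2)\,\mathcal M$, with
\begin{equation}\label{eq:amp}
\mathcal M=-2e^3\sqrt{z_1z_2}\int_{\bk_1}W(\bk_1,\bk_2)\,R\,,\qquad
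R=q_f\,\psi'+\eta\,q_f^2\big(G-G^C\big)\,,\qquad
G=B_q(\bt)+g(\bp_1+\bm k)\,\psi(\bt)\,.
\end{equation}
The term $G-G^C$ is the sum of the graphs computed in \cite{RV1}. Eq.~\eqref{eq:amp} shows at once that
\begin{equation}\label{eq:RC}
R^C=R\big|_{\eta\to-\eta}\,.
\end{equation}

\section{The complete cross-section at LO}\label{sec:xsec}

\subsection{Photon+dijet production}

The cross-section is $|\mathcal M|^2\,2\pi\delta(\zeta-z_1-z_2)/2L$, times $\dd^2\bp\,\dd p^-/[(2\pi)^32p^-]$ for each final particle~\cite{RV1}. For the lepton this measure equals $\dd y\,\dd Q^2\dd\phi/[4(2\pi)^3]$. We take an unpolarized beam and define
\begin{equation}
\sm{X}=\frac12\sum_{\epsilon}\Tr X\,,\qquad \dd\Gamma=\dd y\,\dd Q^2\,\dd\phi\,\dd\xi\,\dd^2\bm k\,,\qquad \mathcal N=\frac{\alpha^3N_c\,y}{32\pi^4\xi}\,,
\end{equation}
where the trace is over lepton and quark spins. Then
\begin{equation}\label{eq:dijet}
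(2\pi)^4\frac{\dd\sigma}{\dd\Gamma\,\dd z_1\,\dd^2\bp_1\,\dd^2\bp_2}
=\mathcal N\sum_f\int_{\bk_1,\bk_1'}\sm{R(\bk_1')^\dagger R(\bk_1)}\;\Xi_{\bS}(\bk_1,\bk_2;\bk_1',\bk_2')\,,
\end{equation}
with $\bk_2'=\bm P-\bk_1'$ and
\begin{equation}
\Xi_{\bS}(\bk_1,\bk_2;\bk_1',\bk_2')=\frac1{N_c}\big\langle\Tr W(\bk_1',\bk_2')^\dagger\,W(\bk_1,\bk_2)\big\rangle_{\bS}\,.
\end{equation}
Here $\langle\cdots\rangle_{\bS}$ is the CGC average for a target with transverse polarization $\bS$, evolved to the rapidity of interest. $\Xi$ is the Fourier transform of the combination of dipoles and the quadrupole found in \cite{RV1}. Lepton radiation thus requires no new correlator.

\subsection{Lepton charge and target spin}

We will now show that
\begin{equation}\label{eq:rule}
\dd\sigma(\eta,\bS;\,p_1,p_2)=\dd\sigma(-\eta,-\bS;\,p_2,p_1)
\end{equation}
at fixed $\ell$, $\ell'$ and $k$. The only property of the target that we use is its behavior under a rotation by $\pi$ about the collision axis,
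\begin{equation}\label{eq:rot}
\big\langle\mathcal O[U(\bm x)]\big\rangle_{-\bS}=\big\langle\mathcal O[U(-\bm x)]\big\rangle_{\bS}\,.
\end{equation}

The first step is that the kernel in Eq.~\eqref{eq:dijet} is real. Choose linear polarizations for the photon. For real $b$, each vertex and each contact term is a real combination of $1$, $i\sigma^1$, $i\sigma^2$ and $i\sigma^3$. Such matrices have real traces. They are closed under products, Hermitian conjugation and the map in Eq.~\eqref{eq:Cconj}. The denominators in Eqs.~\eqref{eq:C} and \eqref{eq:Delta} are real and positive, so none has an absorptive part. Hence $R$ is a sum of tensor products of such matrices, one for the lepton and one for the quark, and $\sm{R(\bk_1')^\dagger R(\bk_1)}$ is real. Complex conjugation interchanges $\bk_1$ and $\bk_1'$, so the kernel is also symmetric in them.

Next, the map $X\to\sigma^1X^T\sigma^1$ only permutes matrix elements, and so leaves the spin sum unchanged. By Eq.~\eqref{eq:RC}, the kernel is then invariant under $\eta\to-\eta$ combined with the interchange of the labels 1 and 2.

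Finally, the replacement $U(\bm x)\to U(-\bm x)$ turns $W(\bk_2,\bk_1)$ into $W(\bk_1,\bk_2)^\dagger$. Eq.~\eqref{eq:rot} and the cyclicity of the trace give
\begin{equation}
\Xi_{-\bS}(\bk_2,\bk_1;\bk_2',\bk_1')=\Xi_{\bS}(\bk_1',\bk_2';\bk_1,\bk_2)\,.
\end{equation}
The interchange of primed and unprimed momenta is immaterial because the kernel is symmetric. This proves Eq.~\eqref{eq:rule}.

Consider any measurement that is symmetric in $p_1$ and $p_2$. This includes the inclusive cross-section, isolation cuts, and jets without charge tagging. Write $\dd\sigma=\dd\sigma_0+\dd\sigma_I$, where $\dd\sigma_I$ is the $q_f^3$ term, the only one that is odd in $\eta$. Eq.~\eqref{eq:rule} says that $\dd\sigma_0$ is even in $\bS$ and $\dd\sigma_I$ is odd. There are two consequences, both valid to all orders in $Q_s$.
\begin{enumerate}
\item For an unpolarized target the interference vanishes identically. This holds even though the quadrupole need not be even under $C$.
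\item For a transversely polarized target the interference is the entire single spin asymmetry,
\begin{equation}\label{eq:ssa}
\dd\sigma(\bS)-\dd\sigma(-\bS)=2\,\dd\sigma_I(\bS)\,.
\end{equation}
The asymmetry is opposite for electrons and positrons, and one beam charge suffices to measure $\dd\sigma_I$.
\end{enumerate}

\subsection{Inclusive photon production}

We now integrate over the pair. Let $\tilde U(\bk)=\int\dd^2\bm x\,e^{-i\bk\cdot\bm x}U(\bm x)$, and introduce the dipole distribution and its even and odd parts,
\begin{equation}
F(\bk)=\frac1{N_c}\big\langle\Tr\tilde U(\bk)\tilde U(\bk)^\dagger\big\rangle_{\bS}\,,\qquad F_{E,O}(\bk)=\tfrac12\big[F(\bk)\pm F(-\bk)\big]\,.
\end{equation}
The odd part is the spin dependent odderon:
\begin{equation}\label{eq:o}
\int_{\bk}e^{i\bk\cdot\br}F_O(\bk)=i\,o(\br)\,,\qquad
o(\br)=\int\dd^2\bm b\;\mathrm{Im}\,\frac1{N_c}\big\langle\Tr U(\bm b+\br)U^\dagger(\bm b)\big\rangle_{\bS}\,.
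\end{equation}
For a spin one-half target, rotation and reflection symmetry make it proportional to $\bS\times\br\equiv S^1r^2-S^2r^1$.

Suppose that a term $X$ in $R$ depends on $\bk_1$ and $\bp_1$, but not otherwise on $\bp_2$. Using $1=\int_{\bk}e^{i\bk\cdot\bm y}\tilde U(\bk)U^\dagger(\bm y)$, we have
\begin{equation}
\int_{\bk_1}W\,X=\int\dd^2\bm y\,e^{-i\bm P\cdot\bm y}\int_{\bk}e^{i\bk\cdot\bm y}\,\tilde U(\bk)U^\dagger(\bm y)\;\delta X\,,\qquad \delta X=X\big|_{\bk_1=\bk}-X\big|_{\bk_1=0}\,.
\end{equation}
Take the product of two such terms $X$ and $Y$. The $\bp_2$ integral sets the two values of $\bm y$ equal, and $U^\dagger(\bm y)$ cancels, as it does in semi-inclusive DIS~\cite{MXY}. The $\bm y$ integral then sets the two values of $\bk$ equal. Therefore
\begin{equation}\label{eq:reduce}
\int_{\bp_2}\int_{\bk_1,\bk_1'}\sm{Y(\bk_1')^\dagger X(\bk_1)}\;\Xi_{\bS}=\int_{\bk}F(\bk)\,\sm{\delta Y^\dagger\,\delta X}\,.
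\end{equation}
For the conjugate product of $X^C$ and $Y^C$, we integrate over $\bp_1$ instead. The Fourier transform of $U^\dagger$ is $\tilde U(-\bk)^\dagger$, so after relabeling we obtain the same result with $F(-\bk)$.

From here on $\bt=\bp_1+\bm k$, so that $\delta\psi=\psi(\bt-\bk)-\psi(\bt)$. The same holds for $\psi'$ and for $B=B_q-B_q^C$, which also depend on $\bt-\bk_1$ only. The shift $\bt\to\bt+\bk$ shows that the $\bt$ integral of a product of two such differences is even in $\bk$. The factor $g(\bt)$ is not shifted, $\delta(g\psi)=g\,\delta\psi$.

We apply this to $R=q_f\psi'+\eta q_f^2[B+g\psi-(g\psi)^C]$, using $\psi'^C=\psi'$ and $B^C=-B$.
\begin{itemize}
\item The product of $\psi'$ with $B$ is proportional to $F(\bk)-F(-\bk)$ and has an even kernel, so it vanishes.
\item The products of $\psi'$ with $g\psi$ and with $-(g\psi)^C$ combine into $F_O$.
\item All other products give $F_E$, except that of $g\psi$ with $(g\psi)^C$, to which Eq.~\eqref{eq:reduce} does not apply.
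\end{itemize}
The complete inclusive cross-section is thus
\begin{equation}\label{eq:incl}
\frac{\dd\sigma}{\dd\Gamma}=\mathcal N\sum_f\big[q_f^2X_2+\eta\,q_f^3X_3+q_f^4X_4\big]\,,
\end{equation}
where, with $|X|^2=X^\dagger X$,
\begin{align}
X_2&=\int_0^\zeta\!\dd z_1\int_{\bt,\bk}F_E(\bk)\,\sm{|\delta\psi'|^2}\,,\\
X_3&=4\int_0^\zeta\!\dd z_1\int_{\bt,\bk}F_O(\bk)\,\sm{\delta\psi'^\dagger\,g\,\delta\psi}\,,\label{eq:X3}\\
X_4&=\int_0^\zeta\!\dd z_1\int_{\bt,\bk}F_E(\bk)\,\sm{2|\delta B+g\,\delta\psi|^2-|\delta B|^2}\nonumber\\
&\quad-2\int_0^\zeta\!\dd z_1\int_{\bp_1,\bp_2}\int_{\bk_1,\bk_1'}\sm{(g\psi)^C(\bk_1')^\dagger\,(g\psi)(\bk_1)}\;\mathrm{Re}\,\Xi_{\bS}\,.\label{eq:X4}
\end{align}
The quadrupole survives only in the last line, where the quark and the antiquark both radiate after the shock wave. For $m\to0$, the term $|g\,\delta\psi|^2$ has the collinear singularity that is absorbed in the photon fragmentation function~\cite{Kolbe}. The interference contains only one factor $g\sim1/|\bt-z\bm w|$, which is integrable. It needs no fragmentation function.

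Eq.~\eqref{eq:X3} takes a symmetric form in coordinate space. Write each factor as $X(\bt)=\int\dd^2\br\,e^{-i\bt\cdot\br}[X](\br)$. The two differences produce $(e^{i\bk\cdot\br_1}-1)(e^{i\bk\cdot\br_2}-1)$, and Eq.~\eqref{eq:o} gives
\begin{equation}\label{eq:triangle}
X_3=-4i\int_0^\zeta\!\dd z_1\int\dd^2\br_1\dd^2\br_2\,\sm{[\psi'^\dagger](\br_1)\,[g](\br_3)\,[\psi](\br_2)}\,\big\{o(\br_1)+o(\br_2)+o(\br_3)\big\}\,,
\end{equation}
with $\br_1+\br_2+\br_3=0$. The spin asymmetry is therefore linear in the odderon, summed around a triangle. The same combination of odderons was found by Kovchegov and Sievert for radiation from a polarized quark projectile~\cite{KS}. A QED analog of the selection rule is photon splitting in a Coulomb field, whose amplitude is odd in the nuclear charge~\cite{LMS}.

\section{Properties of the interference}\label{sec:prop}

\subsection{The soft photon limit}

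For $k\to0$, the poles in Eq.~\eqref{eq:C} give $a'\to(\ell'\cdot\epsilon/\ell'\cdot k-\ell\cdot\epsilon/\ell\cdot k)\,a$. At the same time $g(\bp_1+\bm k)\to p_1\cdot\epsilon/p_1\cdot k$, while $B$ stays finite. Hence
\begin{equation}
R\to\eta\,q_f\bigg[\eta\Big(\frac{\ell'\cdot\epsilon}{\ell'\cdot k}-\frac{\ell\cdot\epsilon}{\ell\cdot k}\Big)+q_f\Big(\frac{p_1\cdot\epsilon}{p_1\cdot k}-\frac{p_2\cdot\epsilon}{p_2\cdot k}\Big)\bigg]\psi\,.
\end{equation}
This is Low's theorem~\cite{Low} with all four charged legs. It checks the relative sign of the lepton and quark terms.

\subsection{Massless helicity amplitudes}

In the rest of this section the quark and the lepton are massless, so all spin matrices are diagonal. We represent a real transverse vector by a complex number, for example $t=t^1+it^2$ and $S=S^1+iS^2$, and a bar denotes its conjugate. For polarization vectors we use $a_\pm=a^1\pm ia^2$. We also set $a_0=a^+$ and $a'_0=a'^+-\bm a'\cdot\bm q'/\zeta$.

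The upper diagonal entries of Eq.~\eqref{eq:blocks} are
\begin{equation}\label{eq:massless}
\psi=-\frac{2a_0zz_2+a_-z\,t-a_+z_2\,\bar t}{|t|^2+zz_2Q^2}\,,\qquad
\psi'=-\frac{2a_0'z_1z_2+a_-'z_1s-a_+'z_2\,\bar s}{\zeta\,(|s|^2+z_1z_2Q'^2/\zeta^2)}\,,\qquad
g=-\frac1\xi\Big(\frac{z\,\epsilon_+}{u}+\frac{z_1\epsilon_-}{\bar u}\Big)\,,
\end{equation}
with $s=t-z_2\xi w/\zeta$ and $u=t-zw$. By the reality property of section~\ref{sec:xsec}, $\sm{\cdots}$ is the real part of the upper entry, summed over lepton helicities and photon polarizations. We denote this by $\mathrm{Re}\sum$. The polarization sum gives $|\epsilon_\pm|^2\to2$ and $\epsilon_+\epsilon_-^*\to0$.

Let $\lambda=\ell^1+i\ell^2$, so that $|\lambda|^2=LL'Q^2$, and define
\begin{equation}
v=\lambda/L\,,\quad v'=\lambda/L'\,,\quad c=\zeta v+\xi w\,,\quad c'=\zeta v'+\xi w\,,\quad \Pi=(v-w)(v'-w)\,,\quad n=-2\sqrt{LL'}\,.
\end{equation}
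In Appendix~\ref{app:B} we show that, for the upper lepton helicity,
\begin{align}
(a_0,a_+,a_-)&=n\,\Big(1,\ \frac{v}{Q^2},\ \frac{\bar v'}{Q^2}\Big)\,,\nonumber\\
(a_0',a_+',a_-')&=\frac{n\,\epsilon_+}{\xi\zeta L'\,\Pi}\Big(\frac c\zeta,\ \frac{c^2}{Q'^2},\ 1\Big)
+\frac{n\,\epsilon_-}{\xi\zeta L\,\bar\Pi}\Big(\frac{\bar c'}{\zeta},\ 1,\ \frac{\bar c'^2}{Q'^2}\Big)\,.\label{eq:hel}
\end{align}
The other helicity follows from $(v,c,L)\leftrightarrow(v',c',L')$.

We will twice need the following sum, valid for any complex number $\gamma$:
\begin{equation}\label{eq:sum1}
\mathrm{Re}\sum a_-'^*\,a_-\,\frac{\epsilon_+\gamma+\zeta\,\epsilon_-\bar\gamma}{\xi}
=\frac{8}{\xi^2\zeta Q^4}\,\mathrm{Re}\,\frac{\gamma\,\lambda}{\bar\Pi}\Big[\bar v^2+\bar v'^2+\frac{\bar c^2+\bar c'^2}{\rho}\Big]\,.
\end{equation}
To obtain it, insert Eq.~\eqref{eq:hel} and conjugate the $\epsilon_-$ terms. Then use $v'/L=v/L'=\lambda/LL'$ and $\bar v/L+\bar v'/L'=\lambda(\bar v^2+\bar v'^2)/(LL'Q^2)$.

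\subsection{Small transverse momentum}

Let $|\bm w|$ and $Q_s$ both be of order $\mu\ll Q$, with $\xi$ and $y$ fixed. The region $|\bt|\sim\mu$, $z_2\sim\mu^2/Q^2$ contributes $\mu/Q^2$ to $\int\dd z_1\int_{\bt}\delta\psi'^*g\,\delta\psi$, in units of $a_-'^*a_-$. At finite $z_2$ one has $\delta\psi\sim a_-\mu/Q^2$, and the part of the integral that is odd in $\bk$ is only of order $\mu^3/Q^4$, up to logarithms.

In the leading region $z\to1$, $z_1\to\zeta$ and $\rho\to1$. Both $\psi/a_-$ and $\psi'/a_-'$ reduce to $-t/(|t|^2+z_2Q^2)$. The $z_2$ integral gives $K/Q^2$, with
\begin{equation}
K(\bt,\bk)=\int_0^\infty\!\dd\nu^2\,\bigg|\frac{\bt-\bk}{(\bt-\bk)^2+\nu^2}-\frac{\bt}{\bt^2+\nu^2}\bigg|^2
=2-\frac{2\,\bt\cdot(\bt-\bk)}{\bt^2-(\bt-\bk)^2}\ln\frac{\bt^2}{(\bt-\bk)^2}\,.
\end{equation}
This is the known kernel of the small $x$ sea quark distribution~\cite{MXY,Caucal}. Its odd part defines the sea quark Sivers function~\cite{DZZ},
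\begin{equation}\label{eq:sivers}
\frac{N_c}{8\pi^4}\int_{\bk}F_O(\bk)K(\bt,\bk)=\frac{\bS\times\bt}{M}\;xf_{1T}^\perp(\bt^2)\,,
\end{equation}
where $M$ is the nucleon mass.

The remaining integral over $\bt$ with $g$ has the form of Eq.~\eqref{eq:sum1}, with
\begin{equation}
\gamma=-\frac{2\pi^2}{N_cM}\int\dd^2\bt\;\frac{\bS\times\bt}{t-w}\,xf_{1T}^\perp
=\frac{i\pi^2}{N_c}\Big[\bar S\,I_>+S\,\frac{\bar w}{w}\,I_<\Big]\,.
\end{equation}
Here we used $\bS\times\bt=(\bar St-S\bar t)/2i$ and expanded $1/(t-w)$ in $w/t$ or in $t/w$. One term of each series survives the angular integral, which leaves
\begin{equation}
I_>=\int_{|\bt|>|\bm w|}\!\dd^2\bt\;\frac{xf_{1T}^\perp}{M}\,,\qquad
I_<=\int_{|\bt|<|\bm w|}\!\dd^2\bt\;\frac{\bt^2}{\bm w^2}\,\frac{xf_{1T}^\perp}{M}\,.
\end{equation}
In Eq.~\eqref{eq:sum1} we may now set $c=\zeta v$, $c'=\zeta v'$ and $\Pi=vv'$. With $|\lambda|=Q\sqrt{1-y}/y$, we find
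\begin{equation}\label{eq:tmd}
\frac{\dd\sigma_I}{\dd\Gamma}=-\eta\sum_fq_f^3\,\frac{\alpha^3|\bS|}{\pi^2Q^5}\,\frac{1+\zeta^2}{\xi^3\zeta}\,\frac{1+(1-y)^2}{\sqrt{1-y}}
\Big[I_>\sin(\phi-\phi_S)+I_<\sin(\phi+\phi_S-2\phi_\gamma)\Big]\,,
\end{equation}
where $\phi_S$ and $\phi_\gamma$ are the azimuths of $\bS$ and $\bm k$. Corrections are of relative order $\mu/Q$, up to logarithms, and all powers of $Q_s/|\bm w|$ are included.

The two harmonics are related by
\begin{equation}
\frac{\dd I_>}{\dd\bm w^2}=-\frac1{\bm w^2}\frac{\dd(\bm w^2I_<)}{\dd\bm w^2}=-\frac{\pi}{M}\,xf_{1T}^\perp(\bm w^2)\,.
\end{equation}
Either one determines the sea quark Sivers function point by point. In particular, the interference is not identically zero unless that function is.

\subsection{Large transverse momentum}

Now let $|w|$, $|v-w|$ and $|v'-w|$ be of order $Q\gg Q_s$, with $\xi$ and $y$ fixed. We write $o(\br)=(\bS\times\br)\,r^2\omega(r)$, with $r=|\br|$. We assume that $\omega$ varies at most logarithmically as $r\to0$, as it does for three-gluon exchange. We will extract the leading term, which is proportional to
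\begin{equation}
\Omega=\frac1\pi\int_{1/Q}^\infty\frac{\dd r}{r}\,\omega(r)\,.
\end{equation}

Triangles in Eq.~\eqref{eq:triangle} with all sides of order $1/Q$ give terms proportional to $\omega(1/Q)$, without the logarithmic integral. A larger triangle has at least two long sides. The factors $\psi$, $\psi'$ and $g$ are centered at $t=0$, $z_2\xi w/\zeta$ and $zw$, respectively. Unless the centers of the long factors approach each other, their relative phase oscillates with a hard momentum. The centers of $\psi$ and $g$ never do so, because $z>\xi$. Those of $\psi$ and $\psi'$ meet for $z_2\to0$, and those of $\psi'$ and $g$ for $z_1\to0$. Only these two regions contribute to $\Omega$.

In each region, measure $t$ from the common center. The long factors are proportional to $\bar t/(|t|^2+\nu_1^2)$ and $t/(|t|^2+\nu_2^2)$, and the third factor $Y$ is smooth. For a short side $\br_3$,
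\begin{equation}
o(\br_1)+o(\br_2)+o(\br_3)\simeq-\br_3\cdot\nabla o(\br_1)\,,\qquad \int\dd^2\br_3\,\br_3\,[Y](\br_3)=i\nabla Y\,.
\end{equation}
The term of zeroth order in $\br_3$ vanishes, so the leading forms of the long factors suffice. Their Fourier transforms give the contribution
\begin{equation}\label{eq:region}
-4\,\nabla Y\cdot\int\dd z_1\int\frac{\dd^2\br}{(2\pi)^2}\,\nu_1\nu_2K_1(\nu_1r)K_1(\nu_2r)\,\nabla o(\br)
\end{equation}
to $X_3$, where $K_1$ is the modified Bessel function. Eq.~\eqref{eq:massless} supplies the prefactors and scales:
\begin{align}
z_2\to0:&\quad \text{prefactor}\ \ a_-'^*a_-\,,&&Y=g\ \text{at}\ t=0\,,&&\nu_1^2=\rho z_2Q^2\,,\quad\nu_2^2=z_2Q^2\,,\nonumber\\
z_1\to0:&\quad \text{prefactor}\ -a_+'^*\epsilon_+\,,&&Y=\psi\ \text{at}\ t=\xi w\,,&&\nu_1^2=\rho z_1Q^2\,,\quad\nu_2\to0\,.
\end{align}
For $Qr\gg1$, the longitudinal integrals extend to infinity. They equal $J(\rho)/(Q^2r^4)$ and $4/(\rho Q^2r^4)$, respectively. Formula 6.576.4 of \cite{GR} gives
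\begin{equation}
J(\rho)=2\sqrt\rho\int_0^\infty\!\dd\tau\,\tau^3K_1(\tau)K_1(\sqrt\rho\,\tau)=\frac43\,\rho\,{}_2F_1(3,2;4;1-\rho)=\frac{4(\rho^2-1-2\rho\ln\rho)}{(\rho-1)^3}\,.
\end{equation}
An angular average and an integration by parts turn $\nabla Y\cdot\int\dd^2\br\,\nabla o/(4\pi^2r^4)$ into $\Omega\,\bS\times\nabla Y$, up to a boundary term proportional to $\omega(1/Q)$. Hence
\begin{equation}\label{eq:X3hard}
X_3\simeq\frac{4\Omega}{Q^2}\,\mathrm{Re}\sum\Big[-J(\rho)\,a_-'^*a_-\;\bS\times\nabla g+\frac4\rho\,a_+'^*\epsilon_+\;\bS\times\nabla\psi\Big]\,.
\end{equation}

In complex notation $\bS\times\nabla=iS\partial_t-i\bar S\partial_{\bar t}$. The first term is then Eq.~\eqref{eq:sum1} with $\gamma=iS/w^2$. In the second term $z=\xi$ and $z_2=\zeta$, and the denominator of $\psi$ equals $\xi Q'^2$. For the upper lepton helicity, using $v\bar v'=Q^2$,
\begin{equation}
\partial_t\psi=-\frac{n\,\zeta\,(\bar v'-\bar w)^2}{Q'^4\,\bar v'}\,,\qquad
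\partial_{\bar t}\psi=\frac{n\,c^2}{\xi\,Q'^4\,v}\,,\qquad
\sum_\epsilon a_+'^*\epsilon_+=\frac{2n\,\bar c^2}{\xi\zeta L'\,\bar\Pi\,Q'^2}\,.
\end{equation}
Adding the other helicity, we obtain
\begin{equation}\label{eq:hard}
\frac{\dd\sigma_I}{\dd\Gamma}\simeq\eta\sum_fq_f^3\,\frac{\alpha^3N_c\,y\,\Omega}{\pi^4\xi^3\zeta\,Q^6}\;
\mathrm{Im}\,\frac{J(\rho)\,(A_1+A_2)+(4/\rho)\,(A_3+A_4)}{\bar\Pi}\,,
\end{equation}
where
\begin{align}
A_1&=\frac{S\lambda}{w^2}\,(\bar v^2+\bar v'^2)\,,&
A_3&=\frac{\bar S}{\lambda}\,\frac{L^2|c|^4+L'^2|c'|^4}{(\rho\zeta)^3Q^2}\,,\nonumber\\
A_2&=\frac{S\lambda}{\rho\,w^2}\,(\bar c^2+\bar c'^2)\,,&
A_4&=\xi\zeta\,S\lambda\,\frac{\bar c^2(\bar v'-\bar w)^2+\bar c'^2(\bar v-\bar w)^2}{(\rho\zeta)^3Q^4}\,.
\end{align}
The terms omitted in Eq.~\eqref{eq:hard} have $\omega(1/Q)$ in place of $\Omega$, or are power suppressed.

The two regions have the kinematics of the hard pole and the soft fermion pole of collinear twist-three factorization~\cite{APS}. This offers an independent spot check. In the notation of \cite{Harris}, take $\eta=-1$, $G_{FT}=0$ and
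\begin{equation}
MxF_{FT}^{\,q-\bar q}(\rho x,x)=-\frac{N_c\Omega}{\pi^3}\,J(\rho)\,,\qquad MxF_{FT}^{\,q-\bar q}(\rho x,0)=-\frac{N_c\Omega}{\pi^3}\,\frac4\rho\,.
\end{equation}
Consider the coplanar point $y=\xi=1/2$, $v=1$, $w=3$, in units where $Q^2=2$. There the terms $A_1$, $A_2$ and $A_3$ equal the interference contributions labeled $(\mathrm{HP},+)$, $(\mathrm{HP},-)$ and $(\mathrm{SFP},+)$ in Appendix~A of \cite{Harris}, including normalization. In both calculations their coefficients are in the ratio $1:41/110:-14841/13310$. We have not made the corresponding comparison for $A_4$.

\section{Summary and outlook}

We have completed the LO CGC cross-section for photon production in DIS by including radiation from the lepton and its interference with radiation from the quarks. For an unpolarized target and a charge blind measurement, the interference vanishes at all twists. The physical cross-section is then the result of \cite{RV1} plus the $q_f^2$ term. For a transversely polarized target, the interference is the whole single spin asymmetry. In the inclusive cross-section it is the linear functional of the odderon given in Eq.~\eqref{eq:triangle}. The lepton current supplies the $C$-odd weight that other probes obtain by tagging hadrons.

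Eqs.~\eqref{eq:dijet}, \eqref{eq:rule} and \eqref{eq:incl} are exact within the LO eikonal framework, and they hold at every rapidity of the leading logarithmic evolution of the target. Eqs.~\eqref{eq:tmd} and \eqref{eq:hard} are asymptotic limits, with the corrections stated.

Several questions remain. The proof of Eq.~\eqref{eq:rule} uses the reality of tree amplitudes, and absorptive parts may violate it at NLO. Sudakov logarithms will modify Eq.~\eqref{eq:tmd} at that order. We have made no numerical estimate of the asymmetry, whose size depends on the poorly known odderon. An estimate for the Electron-Ion Collider should also include valence quark exchange and the electromagnetic field of the target, both of which are $C$-odd backgrounds.

\appendix
\section{Two-component Feynman rules}\label{app:A}

Let $\tau^a$ be a second set of Pauli matrices. We choose $\gamma^0\gamma^{1,2}=\tau^1\otimes\sigma^{1,2}$, $\gamma^0=\tau^1\otimes\sigma^3$ and $\gamma^0\gamma^3=-\tau^3\otimes1$. Then
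\begin{equation}
\gamma^0(\slashed p-m)=\begin{pmatrix}\sqrt2\,p^+&-D(\bp)\\-D(\bp)&\sqrt2\,p^-\end{pmatrix},\qquad
u(p)=\big(\sqrt2\,|p^-|\big)^{1/2}\begin{pmatrix}\chi\\ D(\bp)\chi/(\sqrt2\,p^-)\end{pmatrix},
\end{equation}
with $\chi^\dagger\chi=1$, and the antiquark spinor is $u(-p)$. For $b^-=0$, we have $\gamma^0\slashed b=b^+\gamma^0\gamma^--\tau^1\otimes\bs\cdot\bm b$. Direct multiplication gives
\begin{equation}
\bar u(p')\,\slashed b\,u(p)=\sqrt{|p^-p'^-|}\;\chi'^\dagger V_b(p';p)\chi\,,\qquad
\bar u(p')\,\slashed b_2\gamma^-\slashed b_1\,u(p)=2\sqrt{|p^-p'^-|}\;\chi'^\dagger\,\bs\cdot\bm b_2\,\bs\cdot\bm b_1\,\chi\,.
\end{equation}
For an off-shell momentum,
\begin{equation}
\slashed p+m=\mathrm{sign}(p^-)\sum u(p)\bar u(p)+\gamma^-\frac{p^2-m^2}{2p^-}\,,\qquad p^2-m^2=p^-\big[2p^+-E(p)\big]\,.
\end{equation}
Combining these relations,
\begin{equation}\label{eq:chain}
\bar u(p'')\,\slashed b_2\frac{\slashed p+m}{p^2-m^2}\,\slashed b_1\,u(p')
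=\sqrt{|p'^-p''^-|}\;\chi''^\dagger\bigg[\frac{V_{b_2}(p'';p)V_{b_1}(p;p')}{2p^+-E(p)}+\frac{\bs\cdot\bm b_2\;\bs\cdot\bm b_1}{p^-}\bigg]\chi'\,.
\end{equation}
This gives Eq.~\eqref{eq:C} and the contact term in $B_q$. Both $2p^+-E(p)$ and $p^-$ are odd under $p\to-p$, as used in section~\ref{sec:amp}.

\section{Lepton helicity amplitudes}\label{app:B}

For a photon of minus momentum $q^-$ and transverse momentum $\bm q$, write $b^+=b_0+\bm b\cdot\bm q/q^-$. Eq.~\eqref{eq:a} is then equivalent to
\begin{equation}\label{eq:read}
j\cdot b=-a_0b_0+\tfrac12Q^2(a_+b_-+a_-b_+)\,,\qquad
C\cdot b=-\zeta^2a_0'b_0+\tfrac12Q'^2(a_+'b_-+a_-'b_+)\,.
\end{equation}
For $m=0$, the upper entry of Eq.~\eqref{eq:V} is $2b^+-b_-\,p/p^--b_+\,\bar p'/p'^-$, where $p$ and $p'$ in the numerators are complex transverse momenta. Thus $j\cdot b=\sqrt{LL'}\,(2b_0-b_-v-b_+\bar v')$, which gives the first line of Eq.~\eqref{eq:hel}.

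For $C$, we make a transverse boost to the frame $\bm k=0$. This leaves $b_0$ and $b_\pm$ unchanged. The lepton transverse momenta become $u_0=L(v-w)$ and $u_1=L'(v'-w)$, and that of the exchanged photon becomes $u_0-u_1$. Eq.~\eqref{eq:C} reads
\begin{align}
\frac{C\cdot b}{\sqrt{LL'}}={}&-\frac1\xi\Big[\frac{(L'+\xi)\epsilon_+}{u_1}+\frac{L'\epsilon_-}{\bar u_1}\Big]\Big[2b^+-\frac{b_-u_0}{L}-\frac{b_+\bar u_1}{L'+\xi}\Big]+\frac{\epsilon_-b_+}{L'+\xi}\nonumber\\
&+\frac1\xi\Big[\frac{L\,\epsilon_+}{u_0}+\frac{(L-\xi)\epsilon_-}{\bar u_0}\Big]\Big[2b^+-\frac{b_-u_0}{L-\xi}-\frac{b_+\bar u_1}{L'}\Big]+\frac{\epsilon_+b_-}{L-\xi}\,.
\end{align}
We substitute $2b^+=2b_0+[b_-(u_0-u_1)+b_+(\bar u_0-\bar u_1)]/\zeta$ and use
\begin{equation}
Lu_1-(L'+\xi)u_0=Lc\,,\qquad (L-\xi)u_1-L'u_0=L'c'\,,\qquad
Q'^2=|u_0-u_1|^2-\zeta\Big(\frac{|u_0|^2}{L}-\frac{|u_1|^2}{L'}\Big)\,.
\end{equation}
Collecting the coefficients of $b_0$ and $b_\pm$, with $u_0u_1=LL'\Pi$, we find
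\begin{equation}
\frac{C\cdot b}{\sqrt{LL'}}=\frac{\epsilon_+}{\xi L'\,\Pi}\Big[2b_0c-\frac{b_-c^2+b_+Q'^2}{\zeta}\Big]
+\frac{\epsilon_-}{\xi L\,\bar\Pi}\Big[2b_0\bar c'-\frac{b_+\bar c'^2+b_-Q'^2}{\zeta}\Big]\,.
\end{equation}
Comparison with Eq.~\eqref{eq:read} gives the second line of Eq.~\eqref{eq:hel}. The lower entries follow by interchanging the indices $\pm$ and conjugating all transverse momenta. This is equivalent to $(v,c,L)\leftrightarrow(v',c',L')$.

\end{document}
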